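# Projective covers and resolutions of transformation modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steinberg computed the projective cover of the transformation module of a finite transitive transformation monoid in characteristic zero. We determine the cover for every action of every finite monoid over every field, and then study the higher terms of the resolution. We construct an explicit finite resolution, which is projective for all regular monoids in good characteristic. For regular monoids in characteristic $p$, we give a combinatorial criterion for finite projective dimension. In characteristic zero, the largest projective dimension of the transformation module of a transitive regular monoid of degree $n\ge3$ is exactly $2n-5$.

## 1. Introduction

Throughout, $M$ is a finite monoid, $K$ is a field of characteristic $p\ge0$, and $A=KM$. Modules are finite-dimensional, and are right modules unless stated otherwise. We call $K$ *good* if no maximal subgroup of $M$ has order divisible by $p$.

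If $M$ acts on a finite set $\Omega$, the *transformation module* $K\Omega$ has basis $\Omega$. For an action by partial maps, undefined products are $0$. Total actions count as a special case of partial actions.

### Previous results

Steinberg [St10, Theorems 9.7 and 9.9] proved the following. Suppose that $p=0$ and that $M$ acts faithfully and transitively by total or partial maps. Let $e$ be an idempotent of the minimal ideal or, if some map is not total, a nonzero idempotent of the $0$-minimal ideal. Then $\operatorname{Ind}_e(K\Omega e)\to K\Omega$ is the projective cover.

I know of no later extension of this theorem. Later work on transformation modules [SS, Sh] concerns simplicity of the augmentation submodule. The closest homological results are these.

- Margolis and Steinberg [MS] construct the indecomposable projectives for a class of Fountain monoids in good characteristic.
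- Extending [MSS], Steinberg [St23] computes topologically the Ext groups from a module inflated from the group completion to a coinduced module. For regular monoids he resolves such inflated modules, and the resolution is projective when all standard modules are projective. In [St24] he resolves the simple modules of regular left duo monoids.
- Nico [Ni] proved that regular monoids have finite global dimension in good characteristic. For a transformation monoid of degree $n$ and minimal rank $r$, his bound gives $2(n-r)$. For the full transformation monoid in characteristic zero, the global dimension is $n-1$ [St16a].

### Notation

For an idempotent $e$, let $G_e$, $L_e$, $R_e$, $J_e$ be its maximal subgroup and its Green classes. We regard
$$KL_e=K[Me]/K[Me\setminus L_e]$$
as an $A$–$KG_e$-bimodule, and $KR_e$ dually. Both are free over $KG_e$. For a $KG_e$-module $W$, put
$$\operatorname{Ind}_eW=W\otimes_{KG_e}KR_e,\qquad \operatorname{Coind}_eW=\operatorname{Hom}_{KG_e}(KL_e,W).$$
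Let $\mathcal E$ contain one idempotent from each $\mathcal J$-class that has one.

We use the Clifford–Munn–Ponizovskii theorem [St16b, Chapter 5]. The simple $A$-modules are, without repetition,
$$W^\sharp=(\operatorname{Coind}_eW)eA\qquad(e\in\mathcal E,\ W\text{ a simple }KG_e\text{-module}).$$
Moreover, $W^\sharp$ is the top of $\operatorname{Ind}_eW$, and $\operatorname{End}W^\sharp\cong\operatorname{End}W$.

Write $P(S)$ for the projective cover of a simple module $S$. Its multiplicity in degree $i$ of the minimal projective resolution of $V$ is
$$\dim\operatorname{Ext}^i_A(V,S)\big/\dim\operatorname{End}S. \tag{1}$$

Let $\mathcal L$ be the poset of principal left ideals. For $X=Mm$, the set $\Omega X=\Omega m$ and the subspace $VX=Vm$ depend only on $X$. The homology of a poset is that of its order complex, with $\widetilde H_{-1}(\emptyset)=K$. *Acyclic* means that all reduced homology vanishes.

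### New results

For $r\in R_e$ and $\ell\in L_e$, let $\langle r,\ell\rangle$ be $r\ell$ if $r\ell\in G_e$, and $0$ otherwise. Extend this linearly and put
$$N_e=\{c\in KL_e:\langle r,c\rangle\in\operatorname{rad}KG_e\text{ for all }r\in R_e\}.$$
In good characteristic, $N_e$ is the null space of the sandwich matrix of $J_e$.

Put $\Lambda_e=\Omega e\setminus\Omega(Me\setminus L_e)$. Let $\omega*\ell$ be $\omega\ell$ if this lies in $\Lambda_e$, and $0$ otherwise, again extended linearly. Define
$$T_e=K\Lambda_e\big/\operatorname{span}\{\omega*c:\omega\in\Omega,\ c\in N_e\}.$$

**Theorem A (all actions, all fields).** *For every partial action of $M$ on $\Omega$, each $T_e$ is a semisimple $KG_e$-module, and the projective cover of $K\Omega$ is*
$$\bigoplus_{e\in\mathcal E}\ \bigoplus_{W\text{ simple}}P(W^\sharp)^{\oplus[T_e:W]}.$$

This removes transitivity, faithfulness and the restriction on the characteristic. It does not construct the modules $P(S)$, all of which occur for $\Omega=M$. For transitive actions the cover is explicit. Call the image of a map of minimal rank a *minimal image*.

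**Theorem B (transitive actions).** *Let $K$ be any field.*

*(a) Let $M$ act faithfully and transitively by total or partial maps, and choose $e$ as in Steinberg's theorem. If $Q\to K\Omega e$ is the projective cover over $KG_e$, then $\operatorname{Ind}_eQ\to K\Omega$ is the projective cover over $A$.*

*(b) If the action in (a) is total, then $K\Omega$ is projective if and only if the minimal images are pairwise disjoint and $p$ does not divide the order of a point stabilizer of $G_e$ on $\Omega e$.*

*(c) Let $M'$ be any monoid of partial maps on a nonempty finite set $\Omega'$. There is a transitive transformation monoid $(\Omega,M)$ of degree $|\Omega'|+2$ such that the minimal resolution of $K\Omega$ in degrees $\ge1$ is the minimal resolution of $K\Omega'$ over $KM'$, shifted by one.*

By (c), the term after Steinberg's already involves the non-transitive problem. So we treat the higher terms for arbitrary actions.

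Recall that $M$ is *right p.p.* if every $mM$ is isomorphic, as an $M$-set, to $eM$ for some idempotent $e$. Regular monoids are right p.p. Let $h_L$ and $h_R$ be the largest numbers of strict inclusions in chains of principal left and right ideals.

**Theorem C (an explicit resolution).** *For every finite monoid and every total action, the complex $\mathcal B(\Omega)$ of Section 4 is a resolution of $K\Omega$ of length at most $h_L+h_R$. Its terms are direct sums of modules $K[H\backslash mM]$ with $H\le\operatorname{Aut}(mM)$.*

*If $M$ is right p.p. and $K$ is good, the resolution is projective. Then $P(S)$ has multiplicity*
$$\dim H^i\operatorname{Hom}_A(\mathcal B(\Omega),S)\big/\dim\operatorname{End}S$$
*in degree $i$ of the minimal resolution.*

For an idempotent $f$ and $\alpha\in\Omega f$, put
$$\Pi(f,\alpha)=\{X\in\mathcal L:X\subsetneq Mf,\ \alpha\in\Omega X\},\qquad 
\mathcal H_i(f)=\bigoplus_{\alpha\in\Omega f}\widetilde H_{i-1}(\Pi(f,\alpha);K).$$
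Right multiplication makes $\mathcal H_i(f)$ a $KG_f$-module. For a regular monoid acting faithfully, $\Pi(f,\alpha)$ is the poset of images that contain $\alpha$ and are properly contained in $\Omega f$.

**Theorem D (regular monoids).** *Let $M$ be regular and act partially on $\Omega$.*

*(a) If $K$ is good, then $\operatorname{Ext}^i_A(K\Omega,\operatorname{Coind}_fW)\cong\operatorname{Hom}_{KG_f}(\mathcal H_i(f),W)$. If also every $N_f$ is zero, the $i$-th term of the minimal projective resolution of $K\Omega$ is $\bigoplus_{f\in\mathcal E}\operatorname{Ind}_f\mathcal H_i(f)$.*

*(b) Let $p>0$. Then $\operatorname{pd}K\Omega<\infty$ if and only if the fixed subposet $\Pi(f,\alpha)^g$ is $\mathbb F_p$-acyclic for every $f\in\mathcal E$, every $g\in G_f$ of order $p$, and every $\alpha$ fixed by $g$.*

For a one-point set, the Ext formula in (a) is contained in [St23].

**Theorem E (the sharp bound).** *Let $M$ be a regular monoid of total maps on $n$ points, of minimal rank $r<n$. Over any field, every $A$-module of finite projective dimension has projective dimension at most $2(n-r)-1$.*

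*In characteristic zero, for all $2\le r<n$, there is a transitive such monoid with $\operatorname{pd}K\Omega=2(n-r)-1$. The maximum of $\operatorname{pd}K\Omega$ over transitive regular monoids of degree $n\ge3$ is then exactly $2n-5$.*

Regularity matters here. Section 3 gives a transitive monoid of degree $5$ with $\operatorname{pd}K\Omega=\infty$ over every field.

## 2. Proof of Theorem A

Fix an idempotent $e$ and write $G,L,R,N$ for $G_e,L_e,R_e,N_e$.

**Lemma 1.** *For a simple $KG$-module $W$, we have $W^\sharp=\{\varphi\in\operatorname{Coind}_eW:\varphi(N)=0\}$. Moreover, $KL/N$ is a semisimple $KG$-module.*

*Proof.* We have $L\cap eMe=G$. Hence, for $\varphi\in\operatorname{Coind}_eW$ and $m\in M$, the function $\varphi em$ is $c\mapsto\varphi(e)\langle em,c\rangle$ if $em\in R$, and is zero otherwise. The value $\varphi(e)\in W$ is arbitrary. So $W^\sharp$ consists of the maps
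$$c\longmapsto\sum_{r\in R}w_r\langle r,c\rangle,\qquad w_r\in W.$$
These are exactly the $KG$-maps that factor through
$$KL\to(KG/\operatorname{rad}KG)^R,\qquad c\mapsto(\langle r,c\rangle)_{r\in R}.$$
This map has kernel $N$ and semisimple target. Thus $KL/N$ is a direct summand of the target, and every $KG$-map vanishing on $N$ factors through it. ∎

For any $A$-module $V$, let $T_e(V)$ be the cokernel of $V\otimes_KN\to V\otimes_AKL$. It is a quotient of $V\otimes_K(KL/N)$, so it is semisimple. The adjunction
$$\operatorname{Hom}_{KG}(V\otimes_AKL,W)\cong\operatorname{Hom}_A(V,\operatorname{Coind}_eW)$$
sends $\psi$ to $v\mapsto\psi(v\otimes-)$. By Lemma 1, it restricts to
$$\operatorname{Hom}_{KG}(T_e(V),W)\cong\operatorname{Hom}_A(V,W^\sharp).$$
By (1), the multiplicity of $P(W^\sharp)$ in the cover of $V$ is $[T_e(V):W]$.

Right exactness of the tensor product gives
$$V\otimes_AKL=Ve\Big/\sum_{m\in Me\setminus L}Vm. \tag{2}$$
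For $V=K\Omega$ this is $K\Lambda_e$, and $\omega\otimes\ell$ corresponds to $\omega*\ell$. So $T_e(K\Omega)=T_e$. ∎

The relations from $N_e$ cannot be omitted. Let $M=\{1,e,f\}$ act on $\{1,2,3\}$, where $e$ and $f$ fix $2$ and $3$, while $1e=2$ and $1f=3$. Then $\Lambda_e=\{2,3\}$ and $N_e=K(e-f)$, so $\dim T_e=1$.

## 3. Proof of Theorem B

We use the basic facts on minimal and $0$-minimal ideals in [St10, §§3–4].

**(a)** In the total case, $KR_e=eA$. Otherwise $KR_e\cong(e-z)A$, where $z$ is the empty map. In both cases $KR_e$ is projective, and hence so is $\operatorname{Ind}_eQ$.

Let $\pi\colon Q\to K\Omega e$ be the cover. The map $q\otimes r\mapsto\pi(q)r$ is $A$-linear, and it is onto by transitivity. Suppose that a submodule $U\subseteq\operatorname{Ind}_eQ$ maps onto $K\Omega$. Then $Ue\subseteq(\operatorname{Ind}_eQ)e=Q$ maps onto $K\Omega e$, so $Ue=Q$. Since $Q$ generates $\operatorname{Ind}_eQ$, we get $U=\operatorname{Ind}_eQ$. Thus the map is a projective cover.

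**(b)** Let $k$ be the number of minimal images. They correspond to the $G_e$-orbits on $eM$, each has $|\Omega e|$ points, and together they cover $\Omega$. Hence
$$\dim\operatorname{Ind}_eQ=k\dim Q\ge k|\Omega e|\ge|\Omega|.$$
The module $K\Omega$ is projective exactly when both inequalities are equalities. The first is an equality exactly when the transitive permutation module $K\Omega e$ is projective, that is, when its point stabilizers have order invertible in $K$. The second is an equality exactly when the minimal images are disjoint.

**(c)** Put $B=\Omega'\sqcup\{0\}$ and $\Omega=B\sqcup\{\infty\}$. Extend each element of $M'$ to $\Omega$ by fixing $0$ and $\infty$ and replacing undefined values by $0$. For $\beta\in B$, define
$$e_\beta:\ B\to\{\beta\},\ \infty\mapsto\infty;\qquad s_\beta:\ B\to\{\infty\},\ \infty\mapsto\beta.$$
Let $I$ be the set of these maps. Then $M=M'\cup I$ is a transitive monoid with minimal ideal $I=e_0M$.

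The group $G_{e_0}=\{e_0,s_0\}$ acts regularly on $\{0,\infty\}$. So by (a), the projective cover is $KI\to K\Omega$, $m\mapsto\infty m$. Its kernel has basis $e_\beta-e_0$ for $\beta\in\Omega'$. The kernel is annihilated by $I$ and is isomorphic to $K\Omega'$ as a $KM'$-module.

The algebra $A/KI$ is $KM'$, or its direct factor $KM'/Kz$ if $M'$ contains the empty map $z$. As a right $A$-module, $A/KI\cong(1-e_0)A$ is projective. So the minimal resolution of $K\Omega'$ over $KM'$ is also its minimal resolution over $A$. ∎

**Example.** Take $\Omega'=\{1,2,3\}$ and $M'=\{1,x,z\}$, where $x$ is the partial map $1\mapsto2$. Then $KM'/Kz=K[x]/(x^2)$. The point $3$ spans a direct summand of infinite projective dimension. So (c) gives a transitive monoid of degree $5$ with $\operatorname{pd}K\Omega=\infty$.

## 4. Proof of Theorem C

We use the category of principal left ideals and right translations, as in the Schützenberger category of Costa and Steinberg [CS]. The construction adapts the familiar double nerve of a factorization system, with inclusions in one direction and surjections in the other.

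### Construction

An *$i$-flag* is a tuple
$$x=(\alpha;\ X_0\subseteq\dots\subseteq X_i),\qquad X_k\in\mathcal L,\quad\alpha\in\Omega X_0.$$
Put $|x|=X_i$. The set $F_i$ of $i$-flags is a right $M$-set under componentwise multiplication.

A *translation* on $X\in\mathcal L$ is a map $\rho_t\colon X\to M$, $y\mapsto yt$. Two translations are equal when they are equal as maps. The flag $xt$ depends only on the translation $\rho_t$ on $|x|$, because $\alpha=\beta y$ for some $\beta\in\Omega$ and $y\in|x|$.

An *arrow* $x\to x'$ is a translation $\rho_t$ on $|x|$ with $xt=x'$. Under composition of maps, the $i$-flags and their arrows form a category.

Let $\mathcal B_{ij}$ be the set of isomorphism classes of diagrams
$$(x_0\to x_1\to\dots\to x_j;\ \rho),$$
where the $x_k$ are $i$-flags and $\rho$ is a translation on $|x_j|$. An isomorphism of diagrams is a family of invertible arrows $x_k\to x_k'$ commuting with all the maps, including the final translations. Call the elements of $\mathcal B_{ij}$ *cells*. The monoid acts on the final translation by $\rho_t\cdot m=\rho_{tm}$.

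There are two families of simplicial operators.

- Horizontally, omit or repeat the $k$-th ideal in every flag, restricting the maps if necessary.
- Vertically, omit $x_k$ and compose the adjacent maps, or insert an identity arrow. Omitting $x_0$ discards the first arrow. Omitting $x_j$ composes the last arrow with $\rho$.

These operators respect isomorphisms and the $M$-action, and the two families commute. So $\mathcal B_{\bullet\bullet}$ is a bisimplicial $M$-set.

Define $\mathcal B(\Omega)$ to be its normalized total complex. In degree $q$, this has as basis the cells with $i+j=q$ that are nondegenerate in both directions. The differential is
$$\sum_k(-1)^kd_k^{\rm hor}+(-1)^i\sum_k(-1)^kd_k^{\rm ver},$$
with degenerate cells set to zero.

### Exactness

For fixed $i$, augment $\mathcal B_{i\bullet}\to F_i$ by $(x_0\to\dots\to x_j;\rho_t)\mapsto x_jt$. This is $M$-equivariant and commutes with the horizontal operators. As an augmented simplicial set, it has the extra degeneracy
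$$x\mapsto(x;\rho_1),\qquad (x_0\to\dots\to x_j;\rho_t)\mapsto(x_0\to\dots\to x_j\to x_jt;\rho_1).$$
Hence the total complex is quasi-isomorphic to $KF_\bullet$.

The augmentation $F_\bullet\to\Omega$, $x\mapsto\alpha$, also has an extra degeneracy: append the ideal $M$. Normalization does not change homology, so $\mathcal B(\Omega)$ resolves $K\Omega$.

### Length

A cell is horizontally degenerate exactly when $x_0$ has a repeated ideal. So a nondegenerate cell has $i\le h_L$.

A cell is vertically degenerate exactly when one of its arrows is invertible. Consider an arrow $\rho_t\colon x\to xt$ with $|x|=Mm$. If $mtM=mM$, choose $s$ with $mts=m$. Then $\rho_{ts}$ is the identity on $Mm$ and $\rho_{st}$ is the identity on $Mmt$, so the arrow is invertible. A nondegenerate cell therefore gives a strict chain
$$mM\supsetneq mt_1M\supsetneq\dots\supsetneq mt_1\cdots t_jM,$$
and $j\le h_R$.

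### Terms

Degeneracy depends only on the chain $c=(x_0\to\dots\to x_j)$. If $|x_j|=Mm$, then $\rho_t\mapsto mt$ identifies the translations on $|x_j|$ with the $M$-set $mM$. The cells whose chain is isomorphic to $c$ thus form the $M$-set $H\backslash mM$, where $H$ is the image of $\operatorname{Aut}(c)$ in $\operatorname{Aut}(mM)$.

If $mM\cong eM$, then $H$ is a subgroup of $\operatorname{Aut}(eM)=G_e$. If $K$ is good, then $K[H\backslash eM]\cong\varepsilon A$ for the idempotent $\varepsilon=|H|^{-1}\sum_{h\in H}h$. This module is projective. The multiplicity formula now follows from (1). ∎

## 5. Proof of Theorem D

From now on $M$ is regular. For a module $V$ and an idempotent $f$, define a complex of $KG_f$-modules by
$$D_f(V)_i=\bigoplus_{X_0\subsetneq\dots\subsetneq X_i=Mf}VX_0.$$
The differential is the alternating sum of the omissions of $X_0,\dots,X_{i-1}$. Omitting $X_0$ uses the inclusion $VX_0\subseteq VX_1$. The group acts diagonally.

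Each $X\in\mathcal L$ has an idempotent generator, so $D_f$ is an exact functor. Splitting by basis elements, as in Hochster's formula for monomial ideals, gives
$$D_f(K\Omega)=\bigoplus_{\alpha\in\Omega f}\widetilde C_{\bullet-1}(\Pi(f,\alpha);K). \tag{3}$$
In particular, $H_iD_f(K\Omega)=\mathcal H_i(f)$.

Apply (3) to $\Omega=M$. The poset $\Pi(f,\alpha)$ is empty if $\alpha\in L_f$, and has least element $M\alpha$ otherwise. So $D_f(A)$ is a resolution of $KL_f$.

Dually, chains of principal right ideals give a complex of $KG_f$–$A$-bimodules
$$(E_f)_j=\bigoplus_{Y_0\subsetneq\dots\subsetneq Y_j=fM}KY_0$$
that resolves $KR_f$. Each $Y_0$ has an idempotent generator, so $E_f$ is a finite resolution by projective $A$-modules.

**Lemma 2.** *If $P_\bullet\to V$ is a projective resolution, then $D_f(V)\cong P_\bullet\otimes_AKL_f$ in the derived category of $KG_f$.*

*Proof.* By (2), $H_0D_f(V)=V\otimes_AKL_f$, naturally in $V$. The higher homology vanishes for $V=A$, and so for all projective modules. Since $D_f$ is exact, the total complex of $D_f(P_\bullet)$ maps quasi-isomorphically to both complexes in the statement. ∎

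For the trivial module, the complex in the next lemma is the one used in [St23].

**Lemma 3.** *Every module $V$ has a resolution $C(V)$ with a finite filtration by subcomplexes whose quotients are $D_f(V)\otimes_{KG_f}KR_f$, for $f\in\mathcal E$. The top quotient is the one with $f=1$.*

*Proof.* The monoid acts on $\mathcal L$ by order-preserving maps, hence on its normalized chain complex $C_\bullet(\mathcal L)$. Inside $V\otimes_KC_\bullet(\mathcal L)$, with the diagonal action, take the subcomplex of $A$-modules
$$C(V)_i=\bigoplus_{X_0\subsetneq\dots\subsetneq X_i}VX_0\otimes[X_0,\dots,X_i].$$
Appending the greatest element $M$, with the usual sign, is a linear contraction of the augmented complex $C(V)\to V$. So $C(V)$ is a resolution.

List the $\mathcal J$-classes so that each initial union is an ideal. Filter $C(V)$ by the $\mathcal J$-class of a generator of $X_i$. By stability of finite monoids, omitting $X_i$ strictly lowers this class, so that face vanishes in each quotient.

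Map $D_f(V)\otimes_{KG_f}KR_f$ to the quotient belonging to $J_f$ by
$$v[X_0,\dots,X_i]\otimes r\longmapsto vr[X_0r,\dots,X_ir].$$
For $r\in R_f$, choose $r'$ with $rr'=f$. Then $r$ and $r'$ give inverse bijections between the summands with top $Mf$ and those with top $Mr$. These bijections are compatible with the differentials. The $G_f$-orbits on $R_f$ are free and correspond to the $\mathcal L$-classes in $J_f$, so the map is an isomorphism of complexes. It is $A$-linear because $rm\notin R_f$ implies $rm\notin J_f$, again by stability. ∎

A complex is *perfect* if it is quasi-isomorphic to a bounded complex of finitely generated projectives.

**Proposition 4.** *We have $\operatorname{pd}V<\infty$ if and only if $D_f(V)$ is perfect over $KG_f$ for all $f\in\mathcal E$. In that case*
$$\operatorname{pd}V\le\max_f\,(a_f+\operatorname{pd}KR_f),$$
*where $a_f$ is the largest degree with $H_{a_f}D_f(V)\ne0$, and acyclic complexes are omitted.*

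*Proof.* Necessity follows from Lemma 2, since $KL_f$ is free over $KG_f$.

Conversely, suppose that $D_f(V)$ is perfect and not acyclic. Take a projective resolution $Q_\bullet$ of this complex, in degrees $\ge0$. The cokernel of $Q_{a_f+1}\to Q_{a_f}$ has finite projective dimension. It is therefore projective, because $KG_f$ is self-injective. So $D_f(V)$ is quasi-isomorphic to a complex of projectives in degrees $0,\dots,a_f$.

The functor $-\otimes_{KG_f}KR_f$ is exact, and it sends projectives to summands of sums of copies of $KR_f$. Hence, in the derived category,
$$\operatorname{Ext}_A^i(D_f(V)\otimes_{KG_f}KR_f,\,S)=0\qquad\text{for }i>a_f+\operatorname{pd}KR_f$$
and every module $S$. Lemma 3 and the long exact sequences complete the proof. ∎

### Proof of Theorem D(a)

Let $P_\bullet$ be a projective resolution of $K\Omega$. By adjunction,
$$\operatorname{Hom}_A(P_\bullet,\operatorname{Coind}_fW)=\operatorname{Hom}_{KG_f}(P_\bullet\otimes_AKL_f,W).$$
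Since $KG_f$ is semisimple, Lemma 2 and (3) give the Ext formula.

If $N_f=0$, then $W^\sharp=\operatorname{Coind}_fW$ for simple $W$, by Lemma 1. By (1), $P(W^\sharp)$ then has multiplicity $[\mathcal H_i(f):W]$ in degree $i$.

Suppose that all $N_f$ vanish. It remains to see that $P(W^\sharp)=\operatorname{Ind}_fW$. This is known (see [MS]), and here is a short proof. There are surjections $P(W^\sharp)\to\operatorname{Ind}_fW$, and
$$\sum_{f,W}\frac{\dim W^\sharp}{\dim\operatorname{End}W}\,\dim\operatorname{Ind}_fW=\sum_f\frac{|L_f||R_f|}{|G_f|}=\sum_f|J_f|=\dim A.$$
The same sum with $P(W^\sharp)$ in place of $\operatorname{Ind}_fW$ also equals $\dim A$. So all the surjections are isomorphisms. ∎

### Proof of Theorem D(b)

We use P. A. Smith's theorem [Bre, Chapter III]: if a finite $p$-group acts on a finite $\mathbb F_p$-acyclic poset, then the fixed subposet is $\mathbb F_p$-acyclic. The reduction to the singular set follows a classical argument of K. S. Brown; compare [Bro, Chapters IX–X].

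Fix $f$, and put $G=G_f$ and $D=D_f(K\Omega)$. The group $G$ permutes the basis of $D$ given by (3). For $H\le G$, the $H$-fixed basis elements span the subcomplex
$$D[H]=\bigoplus_{\alpha\in(\Omega f)^H}\widetilde C_{\bullet-1}(\Pi(f,\alpha)^H;K).$$
By Proposition 4, it suffices to show that $D$ is perfect exactly when $D[H]$ is acyclic for all $H$ of order $p$.

Suppose that $D$ is perfect and $|H|=p$. Then $D$ is perfect over $KH$, and $D/D[H]$ is a bounded complex of free $KH$-modules. So $D[H]$ is perfect over $KH$. Since $H$ acts trivially on $D[H]$, this complex is the direct sum of its shifted homology groups and a contractible complex. The trivial $KH$-module has infinite projective dimension, so the homology vanishes.

Conversely, assume the condition, and let $G_p$ be a Sylow $p$-subgroup of $G$. Given $1\ne H\le G_p$, choose a central element $g\in H$ of order $p$. For each $\alpha\in(\Omega f)^H$, the group $H$ acts on the acyclic poset $\Pi(f,\alpha)^g$, with fixed subposet $\Pi(f,\alpha)^H$. By Smith's theorem, $D[H]$ is acyclic.

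The subcomplexes $D[H]$ are spanned by subsets of one basis, and $D[H]\cap D[H']=D[\langle H,H'\rangle]$. By Mayer–Vietoris and induction on the number of summands,
$$D'=\sum_{1\ne H\le G_p}D[H]$$
is acyclic. It is $G_p$-invariant, and $D/D'$ consists of free $KG_p$-modules. Hence $D$ is perfect over $KG_p$.

Since $[G:G_p]$ is invertible in $K$, the complex $D$ is a direct summand of $D\otimes_{KG_p}KG$. So it is perfect over $KG$. ∎

## 6. Proof of Theorem E

Put $d=n-r\ge1$, and let $I$ be the minimal ideal. It consists of the maps of rank $r$.

For idempotents $g,h$, we have $Mg\subseteq Mh$ exactly when $\Omega g\subseteq\Omega h$. Likewise, $gM\subseteq hM$ exactly when $\ker h\subseteq\ker g$. So rank increases strictly along chains of principal left ideals and along chains of principal right ideals. It follows that
$$D_f(V)\text{ and }E_f\text{ vanish in degrees above }\operatorname{rk}f-r. \tag{4}$$

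### The upper bound

The key point is that the two extreme degrees allowed by (4) cannot both contribute.

**Lemma 5.** *If $H_dD_1(V)\ne0$ for some module $V$, then $\operatorname{pd}KR_1\le d-1$.*

*Proof.* The complex $D_1(V)$ is a subcomplex of $V\otimes_K\widetilde C_{\bullet-1}(\mathcal L\setminus\{M\})$. Apply a suitable linear functional on $V$ to a nonzero $d$-cycle. This gives a nonzero reduced $(d-1)$-cycle in the poset of proper images.

Let $\pi$ be the kernel of an element of $I$. Every image meets every block of $\pi$, since otherwise some product would have rank below $r$.

Consider the poset of all proper subsets of $\Omega$ that meet every block of $\pi$. Their complements are the nonempty faces of the join of the boundaries of the simplices on the blocks. This join is a sphere of dimension $d-1$, and the order complex of the poset is its barycentric subdivision.

A nonzero reduced top cycle of a triangulated sphere involves every top simplex. Hence every transversal of $\pi$ is an image.

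Let $\pi'$ be the kernel of any element of $I$. Each transversal of $\pi$ is an image of size $r$, so it is also a transversal of $\pi'$. Thus $\pi'$ separates any two points in different blocks of $\pi$. Both partitions have $r$ blocks, so $\pi'=\pi$.

It follows that $I=eM$ is the unique minimal right ideal, where $e$ is any idempotent of $I$. In particular, $I$ lies in every right ideal. The module $A/KI\cong(1-e)A$ is projective. So is its direct summand $KY/KI=g(A/KI)$, for each $Y=gM$ with $g$ idempotent.

By the dual of (3), $E_1$ splits linearly into summands indexed by $m\in M$. Those with $m\in I$ form a subcomplex of $A$-modules, which is acyclic because $I\cap R_1=\emptyset$. The quotient is a projective resolution of $KR_1$ with terms $\bigoplus KY_0/KI$. In degree $d$ we must have $Y_0=I$, so that term is zero. ∎

Now let $\operatorname{pd}V<\infty$, and apply Proposition 4. For $f\ne1$, (4) gives $a_f+\operatorname{pd}KR_f\le2d-2$. For $f=1$, both summands are at most $d$, and by Lemma 5 they are not both equal to $d$. Hence $\operatorname{pd}V\le2d-1$.

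### Sharpness

Let $p=0$ and $2\le r<n$. Partition $\Omega$ into one block $B$ of size $b=d+1$ and $r-1$ singletons. Let $M$ consist of:

- the identity;
- all maps that fix the singletons and restrict to a non-bijective self-map of $B$;
- all maps whose kernel is this partition and whose image is a transversal of it.

All these maps induce permutations of the blocks. The third family consists of all block-permuting maps that are constant on $B$. So $M$ is a monoid, and the third family is its minimal ideal $I$. This ideal already acts transitively, and $G_1$ is trivial.

The monoid is regular. Elements of $I$ are always regular. For $s$ in the second family, let $s'$ fix the singletons, send each point of $Bs$ to a chosen preimage, and send the rest of $B$ to one of those preimages. Then $s'\in M$ and $ss's=s$.

Let $U$ be the left module of functions $\Omega\to K$ modulo the functions constant on blocks. Then $IU=0$. We show that $\operatorname{Tor}^A_{2d-1}(K\Omega,U)\ne0$.

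**Step 1: $H_dD_1(K\Omega)\ne0$.** Let $\alpha$ be one of the singleton points. Every image contains $\alpha$, and $\Pi(1,\alpha)$ is isomorphic to the poset of nonempty proper subsets of $B$. This is a $(d-1)$-sphere. Now use (3).

**Step 2: $H_{d-1}(E_1\otimes_AU)\ne0$.** We have
$$(E_f\otimes_AU)_j=\bigoplus_{Y_0\subsetneq\dots\subsetneq Y_j=fM}Y_0U.$$
Since $IU=0$,
$$E_f\otimes_AU\text{ vanishes in degrees above }\operatorname{rk}f-r-1. \tag{5}$$
So it suffices to find a nonzero cycle of $E_1\otimes_AU$ in degree $d-1=b-2$.

Identify $B$ with $\mathbb Z/b$. Taking differences $y_k=\varphi(k+1)-\varphi(k)$ identifies $U$ with $\{y\in K^B:\sum_ky_k=0\}$.

For $F\subseteq B$ with $|F|\le b-2$, consider the partition of $\Omega$ generated by $k\sim k+1$ for $k\in F$. It is the kernel of an idempotent of $M$. Let $Y_F$ be the right ideal that this idempotent generates. The map $F\mapsto Y_F$ is injective and reverses inclusion. Also $Y_\emptyset=M$, and
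$$Y_FU=\{y\in U:y_k=0\text{ for all }k\in F\}.$$

Let $(\delta_k)$ be the standard basis of $K^B$. For an ordering $\sigma=(\sigma_1,\dots,\sigma_b)$ of $B$, put $F_k=\{\sigma_1,\dots,\sigma_k\}$. Define
$$\zeta=\sum_\sigma\operatorname{sgn}(\sigma)\;\delta_{\sigma_b}\,[Y_{F_{b-2}}\subsetneq\dots\subsetneq Y_{F_0}].$$

Each chain here comes from exactly two orderings, which differ in their last two entries. Its coefficient is $\pm(\delta_{\sigma_b}-\delta_{\sigma_{b-1}})$, a nonzero element of $Y_{F_{b-2}}U$. So $\zeta$ is a nonzero element of $(E_1\otimes_AU)_{d-1}$.

For $1\le k\le b-2$, the terms obtained by omitting $Y_{F_k}$ cancel in pairs under the exchange of $\sigma_k$ and $\sigma_{k+1}$. This exchange does not move $\sigma_b$. So $\zeta$ is a cycle.

**Step 3.** Apply $-\otimes^{\mathbf L}_AU$ to the filtration in Lemma 3. Since $p=0$, the quotient indexed by $f$ becomes
$$D_f(K\Omega)\otimes_{KG_f}(E_f\otimes_AU).$$
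For $f\ne1$, this vanishes in degrees above $(d-1)+(d-2)=2d-3$, by (4) and (5). The long exact sequence therefore gives a surjection
$$\operatorname{Tor}^A_{2d-1}(K\Omega,U)\longrightarrow H_{2d-1}\big(D_1(K\Omega)\otimes_K(E_1\otimes_AU)\big).$$
The target is nonzero by Steps 1 and 2 and the Künneth formula. So $\operatorname{pd}K\Omega\ge2d-1$.

In characteristic zero, all projective dimensions are finite by Proposition 4. The upper bound thus gives $\operatorname{pd}K\Omega=2d-1$.

Finally, in characteristic zero a transitive monoid with $r=1$ or $r=n$ has projective transformation module, by Theorem B(b). So the maximum for degree $n\ge3$ occurs at $r=2$ and equals $2n-5$. ∎
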